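\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\q}{\mathrm{q}_M}
\newcommand{\qK}{\mathrm{q}\mathcal{K}_M}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\begin{document}

\title{A maximality argument for the $\tau$-rank completion\\ of the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,\tau)$ be a tracial von Neumann algebra. Hiatt, Peterson and Popa introduced norms $\tn{\,\cdot\,}_p$ on $\B(L^2M)$, $2\le p<\infty$, and showed that for every $p$ the limits of bounded sequences of compact operators form the same space, the $\tau$-rank completion $\qK$ of $\K(L^2M)$. Their proof rests on a factorization theorem, obtained by convexity and duality. We give a direct proof which uses neither factorization nor duality: the projection needed to compress an operator $T$ is a spectral projection of $\sum xx^*$, where $x$ runs over a maximal set of elements of $M$ on which $T$ is large. We also give short proofs of their two theorems on derivations of $M$ into $\qK$.
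\end{abstract}

\section{Introduction}

By the theorems of Johnson--Parrott \cite{JP72} and Popa \cite{P85}, a von Neumann algebra has only inner derivations into the compact operators. The search for a non-vanishing $1$-cohomology of a II$_1$ factor $M$ has therefore turned to larger bimodules that keep some features of compactness, such as the smooth bimodules of Galatan and Popa \cite{GP14}. Enlargements of $\K(L^2M)$ were also considered by Ozawa \cite{O10}, and by Ding, Kunnawalkam Elayavalli and Peterson \cite{DKEP22}, who built on Magajna's strong bimodules \cite{Ma00}.

Hiatt, Peterson and Popa \cite{HPP23} constructed such an enlargement in two ways. Let $(M,\tau)$ be a tracial von Neumann algebra, and write $\B=\B(L^2M)$ and $\K=\K(L^2M)$. The first construction is by duality. For $2\le p<\infty$, $\varphi\in\B^*$ and $T\in\B$, put
\begin{align*}
\|\varphi\|_{\B^*(p)}&=\sup\{|\varphi(aYb)| \mid Y\in\B,\ a,b\in M,\ \|Y\|,\|a\|_p,\|b\|_p\le1\},\\
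\tn{T}_p&=\sup\{|\varphi(T)| \mid \varphi\in\B^*,\ \|\varphi\|_{\B^*(p)}\le1\}.
\end{align*}
Then $\K_p$ is the set of $T\in\B$ such that $\tn{T-K_n}_p\to0$ for some sequence $K_n\in\K$ bounded in operator norm. The second construction uses the \emph{$\tau$-rank metric} $\q(S,T)=\q(S-T)$, where
\[
\q(T)=\inf\{\tau(1-e)+\|eTe\| \mid e\in M \text{ a projection}\}.
\]
The \emph{$\tau$-rank completion} $\qK$ is the set of $T\in\B$ such that $\q(T-K_n)\to0$ for some bounded sequence $K_n\in\K$. Our purpose is to give a simpler proof of their main theorem.

\begin{thrm}[{\cite[Theorem 1.1]{HPP23}}]\label{thrm:A}
For every tracial von Neumann algebra $(M,\tau)$ and every $2\le p<\infty$, one has $\K_p=\qK$. Neither space changes if the boundedness of $(K_n)$ is dropped from its definition.
\end{thrm}

The difficulty is the inclusion $\K_p\subset\qK$. Knowing only that certain functionals are small on $T$, one has to produce a large projection $e\in M$ with $\|eTe\|$ small. In \cite{HPP23} this is done through the formula
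\[
\tn{T}_p=\inf\{\|a\|_p\|Y\|\|b\|_p \mid T=aYb,\ a,b\in M,\ Y\in\B\},
\]
which is Lemma 4.6 there. One first shows that the right side is subadditive, using $2\times2$ operator matrices and polar decompositions. One then identifies it with the left side by the Hahn--Banach theorem, and finally cuts by spectral projections coming from $a$ and $b$. For $p=2$ the right side is one of the seminorms of \cite{Ma00}. The closest later result we know, due to Ding and Peterson \cite[Lemma 3.4]{DP23}, also obtains its projections from such factorizations. The different completion studied in \cite{DKEP22} is handled there with the noncommutative Grothendieck inequality.

We construct the projection directly from $T$. Given $\lambda>0$, choose a maximal set of elements $x\in M$ satisfying $|\langle T\hat x,\hat x\rangle|>\lambda\|x\|_2^2$, subject to $h=\sum xx^*\le1$, and let $e=1_{[0,1/2]}(h)$. The Cauchy--Schwarz inequality bounds $\tau(h)$, and maximality bounds $\|eTe\|$. The result is the weak type inequality
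\begin{equation}\label{eq:weak}
\|eTe\|\le2\lambda,\qquad \tau(1-e)\le 2\tn{T}_p/\lambda,
\end{equation}
from which Theorem~\ref{thrm:A} follows in a few lines. The only functionals that occur are finite sums of vector functionals.

An inequality like \eqref{eq:weak} can also be deduced from the factorization formula, so our contribution is the proof. The idea of filling a constraint $h\le1$ and taking a projection where room is left goes back to Yeadon's proof of the noncommutative maximal ergodic inequality \cite{Y77}. Its classical analogue is the selection of a maximal disjoint family in a covering lemma.

For completeness we also prove the other two theorems in the introduction of \cite{HPP23}. The first shows that $\qK$ does produce a non-zero cohomology.

\begin{thrm}[{\cite[Theorem 1.2]{HPP23}}]\label{thrm:B}
If $M$ is diffuse and $L^2M$ is separable, then some derivation $M\to\qK$ is not inner.
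\end{thrm}

As in \cite{HPP23}, we start from a quasicentral approximate unit and detect non-innerness along a weakly null sequence of unitaries. The construction there moves the members of the approximate unit apart by unitaries of $M'$ and estimates the cross terms. We use instead the familiar device of summing their successive differences, so that positivity replaces those estimates. The same approximate units give an explicit formula for the operators in the last theorem, which were found in \cite{HPP23} by a convexity argument.

\begin{thrm}[{\cite[Theorem 1.3]{HPP23}}]\label{thrm:C}
Suppose that $T\in\B$ and that $\delta(x)=[T,x]$ lies in $\qK$ for all $x\in M$. Then there is a net of finite-rank operators $K_\iota$ such that $\|K_\iota\|\le\|T\|$ and $\q(\delta(x),[K_\iota,x])\to0$ for every $x\in M$. When $L^2M$ is separable, there is a sequence with these properties.
\end{thrm}

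Section 2 fixes notation and records what is immediate from the definitions. Section 3 proves \eqref{eq:weak}, and Section 4 deduces Theorem~\ref{thrm:A} (see Theorem~\ref{thrm:main}). Section 5 contains the proofs of Theorems~\ref{thrm:B} and \ref{thrm:C} (see \ref{thrm:outer} and \ref{thrm:approx}). No result from the papers cited above is used in the proofs.

\section{Preliminaries}

\subsection{Notation}
Throughout, $\tau$ is a faithful normal tracial state on $M$, and $2\le p<\infty$. We write $\hat x$ for the vector of $L^2M$ given by $x\in M$, so that $a\hat x=\widehat{ax}$ for $a\in M$. The norms $\|x\|_p=\tau(|x|^p)^{1/p}$ satisfy $\|x\|_2\le\|x\|_p$ and $\|axb\|_p\le\|a\|\|x\|_p\|b\|$. For $T\in\B$ and $x\in M$ we put $\ad T(x)=[T,x]=Tx-xT$. A derivation $M\to\qK$ is \emph{inner} if it equals $\ad S$ for some $S\in\qK$.

\subsection{The norms $\tn{\,\cdot\,}_p$}
The definition of $\tn{\,\cdot\,}_p$ gives the triangle inequality and, by homogeneity,
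\begin{equation}\label{eq:basic}
\tn{aYb}_p\le\|a\|_p\|Y\|\|b\|_p\qquad(a,b\in M,\ Y\in\B).
\end{equation}
In particular,
\begin{equation}\label{eq:comm}
\tn{Y}_p\le\|Y\|,\qquad \tn{[Y,x]}_2\le2\|Y\|\|x\|_2\qquad(x\in M,\ Y\in\B).
\end{equation}
If $a,b\in M$ are contractions and $\|\varphi\|_{\B^*(p)}\le1$, then the functional $Y\mapsto\varphi(aYb)$ obeys the same bound as $\varphi$. Hence
\begin{equation}\label{eq:bimod}
\tn{aYb}_p\le\|a\|\tn{Y}_p\|b\|\qquad(a,b\in M,\ Y\in\B).
\end{equation}

\section{A weak type inequality for the norms $\tn{\,\cdot\,}_p$}

We begin with the functionals on which $T$ will be tested. The computation is the same as for the upper bound in \cite[Lemma 3.5]{HPP23}.

\begin{lemma}\label{lemma:test}
If $x_1,\dots,x_n\in M$ satisfy $\sum_i x_ix_i^*\le1$, then
\[
\sum_i|\langle T\hat x_i,\hat x_i\rangle|\le\tn{T}_p\qquad(T\in\B).
\]
\end{lemma}

\begin{proof}
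The left side equals $\varphi(T)$, where $\varphi(Y)=\sum_i\theta_i\langle Y\hat x_i,\hat x_i\rangle$ for suitable scalars $\theta_i$ of modulus one. If $\|Y\|,\|a\|_p,\|b\|_p\le1$, then
\[
|\varphi(aYb)|\le\sum_i\|bx_i\|_2\|a^*x_i\|_2
\le\tfrac12\,\tau\Big((b^*b+aa^*)\sum_ix_ix_i^*\Big)
\le\tfrac12(\|b\|_2^2+\|a\|_2^2)\le1.
\]
So $\|\varphi\|_{\B^*(p)}\le1$.
\end{proof}

\begin{thrm}\label{thrm:weak}
For every $T\in\B$ and $\lambda>0$ there is a projection $e\in M$ with
\[
\|eTe\|\le2\lambda\qquad\text{and}\qquad\tau(1-e)\le2\tn{T}_p/\lambda.
\]
\end{thrm}

\begin{proof}
Call $x\in M$ \emph{bad} if $|\langle T\hat x,\hat x\rangle|>\lambda\|x\|_2^2$. By Zorn's lemma there is a set $X$ of bad elements, possibly empty, which is maximal subject to the condition that $\sum_{x\in F}xx^*\le1$ for all finite $F\subset X$. Define
\[
h=\sum_{x\in X}xx^*\in M,\qquad e=1_{[0,1/2]}(h),
\]
where the sum converges strongly. Since $0\le h\le1$, we have $1-e\le2h$ and $h+e/2\le1$.

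Lemma~\ref{lemma:test}, applied to the finite subsets of $X$, gives
\[
\tfrac{\lambda}{2}\,\tau(1-e)\le\lambda\tau(h)=\lambda\sum_{x\in X}\|x\|_2^2\le\sum_{x\in X}|\langle T\hat x,\hat x\rangle|\le\tn{T}_p.
\]
This is the bound on $\tau(1-e)$. It also shows that $X$ is countable, because bad elements are non-zero.

Suppose that some $y\in eM$ is bad. For every sufficiently small $t>0$, the element $ty$ is bad and satisfies $h+t^2yy^*\le h+e/2\le1$. By maximality all these elements $ty$ belong to $X$, which is impossible since $X$ is countable. Thus $|\langle T\xi,\xi\rangle|\le\lambda\|\xi\|^2$ for all $\xi\in\widehat{eM}$, and by density for all $\xi\in eL^2M$. The real and imaginary parts of $eTe$ therefore have norm at most $\lambda$, and $\|eTe\|\le2\lambda$.
\end{proof}

\section{The $\q$-metric and the bimodule $\qK$}

We can now compare $\q$ and $\tn{\,\cdot\,}_p$ in both directions. The second inequality below is the elementary one, and is proved as in \cite{HPP23}.

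\begin{cor}\label{cor:compare}
For every $T\in\B$,
\[
\q(T)\le4\tn{T}_p^{1/2}\qquad\text{and}\qquad\tn{T}_p\le\q(T)+2\|T\|\,\q(T)^{1/p}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thrm:weak}, $\q(T)\le2\lambda+2\tn{T}_p/\lambda$ for all $\lambda>0$. The infimum over $\lambda$ gives the first inequality.

For a projection $e\in M$, write $T=eTe+(1-e)T+eT(1-e)$. By \eqref{eq:basic},
\[
\tn{T}_p\le\|eTe\|+2\|T\|\tau(1-e)^{1/p}\le s+2\|T\|s^{1/p},
\]
where $s=\tau(1-e)+\|eTe\|$. The infimum over $e$ gives the second inequality.
\end{proof}

\begin{thrm}\label{thrm:main}
Let $2\le p<\infty$. For $T\in\B$ the following are equivalent.

\smallskip
$1^\circ$ $T\in\K_p$.

$2^\circ$ $\tn{T-K_n}_p\to0$ for some sequence $K_n\in\K$.

$3^\circ$ $\q(T-K_n)\to0$ for some sequence $K_n\in\K$.

$4^\circ$ $T\in\qK$.
\end{thrm}

\begin{proof}
The implication $1^\circ\Rightarrow2^\circ$ is trivial. The two inequalities of Corollary~\ref{cor:compare} give $2^\circ\Rightarrow3^\circ$ and $4^\circ\Rightarrow1^\circ$, respectively.

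Assume $3^\circ$, and choose projections $e_n\in M$ with $\tau(1-e_n)+\|e_n(T-K_n)e_n\|\to0$. The compact operators $L_n=e_nK_ne_n$ satisfy $e_n(T-L_n)e_n=e_n(T-K_n)e_n$, so $\q(T-L_n)\to0$. They are bounded, since $\|L_n\|\le\|T\|+\|e_n(T-K_n)e_n\|$. This is $4^\circ$.
\end{proof}

This completes the proof of Theorem~\ref{thrm:A}. In particular $\qK$ is the $\tn{\,\cdot\,}_2$-closure of $\K$ in $\B$. By \eqref{eq:comm} and \eqref{eq:bimod}, it is a norm closed $M$-sub-bimodule of $\B$. We will need two further consequences.

\begin{cor}\label{cor:two}
Let $T\in\B$.

\smallskip
$1^\circ$ If $[T,x]\in\K$ for all $x$ in a $\|\cdot\|_2$-dense subset of $M$, then $[T,M]\subset\qK$.

$2^\circ$ If $T\in M'+\qK$ and $v_n\in M$ are unitaries with $\hat v_n\to0$ weakly, then the sequence $\langle T\hat v_n,\hat v_n\rangle$ converges.
\end{cor}

\begin{proof}
$1^\circ$ By \eqref{eq:comm}, every $[T,x]$ lies in the $\tn{\,\cdot\,}_2$-closure of $\K$.

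$2^\circ$ Write $T=R+S$ with $R\in M'$ and $S\in\qK$. Then $\langle R\hat v_n,\hat v_n\rangle=\langle R\hat1,\hat1\rangle$ for all $n$. For $K\in\K$ we have $\|K\hat v_n\|\to0$. So Lemma~\ref{lemma:test}, applied to the single element $v_n$, gives $\limsup_n|\langle S\hat v_n,\hat v_n\rangle|\le\tn{S-K}_2$, and the right side can be made arbitrarily small.
\end{proof}

\section{Derivations with values in $\qK$}

Both remaining theorems use quasicentral approximate units, which are due to Arveson \cite{Arv77} and Akemann--Pedersen \cite{AP77}. For the compact operators they have a well-known explicit construction, which we recall.

\begin{lemma}\label{lemma:qc}
Let $X\subset\B$ be finite, let $H_0\subset L^2M$ be a finite-dimensional subspace, and let $\varepsilon>0$. There is a finite-rank operator $0\le F\le1$ which fixes every vector of $H_0$ and satisfies $\|[F,x]\|\le\varepsilon$ for all $x\in X$.
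\end{lemma}

\begin{proof}
We may assume $X=X^*$. Put $H_{k+1}=H_k+\sum_{x\in X}xH_k$, let $P_k$ be the projection onto $H_k$, and let $Q_k=P_k-P_{k-1}$ for $k\ge1$. For $x\in X$, the inclusions $xH_{k-1}\subset H_k$ and $xH_k\subset H_{k+1}$ give $(1-P_k)xP_k=Q_{k+1}xQ_k$. The same holds for $x^*$, so
\[
[P_k,x]=Q_kxQ_{k+1}-Q_{k+1}xQ_k\qquad(k\ge1).
\]
The $Q_k$ are mutually orthogonal, hence $\|\sum_{k=1}^n[P_k,x]\|\le2\|x\|$. Take $F=\frac1n\sum_{k=1}^nP_k$ with $n$ large.
\end{proof}

\begin{thrm}\label{thrm:outer}
Assume that $M$ is diffuse and $L^2M$ is separable. There is a linear map $c\mapsto T_c$ from $\ell^\infty(\mathbb N)$ to $\B$ such that $\ad T_c$ maps $M$ into $\qK$ for every $c$, and is a non-inner derivation whenever the sequence $c$ does not converge.
\end{thrm}

\begin{proof}
Fix a $\|\cdot\|_2$-dense sequence $(x_j)$ in $M$. Since $M$ is diffuse, it contains a unitary $u$ with $\tau(u^k)=0$ for all $k\ne0$, and the powers of $u$ are orthonormal in $L^2M$. Choose inductively finite-rank operators $0\le F_n\le1$ and unitaries $v_n=u^{k_n}$, with $k_1<k_2<\cdots$, so that:

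\smallskip
$(a)$ $\|[F_n,x_j]\|\le2^{-n}$ for $j\le n$;

$(b)$ $\|F_n\hat v_n\|\le1/n$;

$(c)$ $F_{n+1}$ fixes $\hat v_n$ and every vector in the range of $F_n$.
\smallskip

\noindent At each step Lemma~\ref{lemma:qc} provides $F_n$, and then $(b)$ holds for all large $k_n$ because $F_n$ is compact.

By $(c)$, $F_{n+1}$ dominates the range projection of $F_n$, hence also $F_n$. Together with $(b)$, this shows that the differences $D_n=F_{n+1}-F_n$ satisfy
\begin{equation}\label{eq:D}
D_n\ge0,\qquad\sum_nD_n\le1,\qquad\langle D_n\hat v_n,\hat v_n\rangle\ge1-1/n.
\end{equation}
Put $T_c=\sum_nc_nD_n$. The series converges strongly when $c\ge0$, and so for all $c\in\ell^\infty(\mathbb N)$. By $(a)$, $[T_c,x_j]=\sum_nc_n[D_n,x_j]$ is a norm convergent series of finite-rank operators. Hence $[T_c,M]\subset\qK$ by Corollary~\ref{cor:two}.$1^\circ$.

By \eqref{eq:D}, $\sum_{m\ne n}\langle D_m\hat v_n,\hat v_n\rangle\le1/n$, and therefore
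\[
|\langle T_c\hat v_n,\hat v_n\rangle-c_n|\le2\|c\|_\infty/n.
\]
If $\ad T_c$ is inner, then $T_c\in M'+\qK$, and Corollary~\ref{cor:two}.$2^\circ$ shows that $c$ converges.
\end{proof}

Theorem~\ref{thrm:B} follows by taking $c_n=(-1)^n$. We finish with Theorem~\ref{thrm:C}.

\begin{thrm}\label{thrm:approx}
Let $T\in\B$ be such that $\delta=\ad T$ maps $M$ into $\qK$. There is a net of finite-rank operators $0\le F_\iota\le1$ such that $K_\iota=F_\iota T$ satisfies $\q(\delta(x)-[K_\iota,x])\to0$ for all $x\in M$. If $L^2M$ is separable, a sequence suffices.
\end{thrm}

\begin{proof}
Fix a finite set $X\subset M$ and $\varepsilon>0$. For each $x\in X$, choose a projection $e_x\in M$ and a finite-rank operator $L_x$ with
\[
\tau(1-e_x)+\|e_x(\delta(x)-L_x)e_x\|<\varepsilon.
\]
By Lemma~\ref{lemma:qc} there is a finite-rank operator $0\le F\le1$ such that, for all $x\in X$,
\[
(1-F)e_xL_x=0,\qquad\|[F,e_x]\|\,\|\delta(x)\|\le\varepsilon,\qquad\|[F,x]\|\,\|T\|\le\varepsilon.
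\]
We have $\delta(x)-[FT,x]=(1-F)\delta(x)-[F,x]T$. Writing $e=e_x$ and using $e(1-F)=(1-F)e+[F,e]$, we get
\[
e\big(\delta(x)-[FT,x]\big)e=(1-F)e(\delta(x)-L_x)e+[F,e]\delta(x)e-e[F,x]Te.
\]
Hence $\q(\delta(x)-[FT,x])\le3\varepsilon$ for all $x\in X$. The operators $F$, indexed by the pairs $(X,\varepsilon)$, form the required net.

If $L^2M$ is separable, let $(x_j)$ be $\|\cdot\|_2$-dense in $M$, and let $F_n$ correspond to $X=\{x_1,\dots,x_n\}$ and $\varepsilon=1/n$. Put $S_n=(1-F_n)T$, so that $\|S_n\|\le\|T\|$ and $[S_n,x]=\delta(x)-[F_nT,x]$. The second inequality of Corollary~\ref{cor:compare} gives $\tn{[S_n,x_j]}_2\to0$ for each $j$. By \eqref{eq:comm}, for any $x\in M$,
\[
\limsup_n\tn{[S_n,x]}_2\le2\|T\|\inf_j\|x-x_j\|_2=0.
\]
The first inequality of Corollary~\ref{cor:compare} now gives $\q([S_n,x])\to0$.
\end{proof}

\end{document}
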